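# Deciding FO-rewritability and Data Complexity of Two-Dimensional Temporal Ontology-Mediated Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the data complexity of every Boolean ontology-mediated query (OMQ) in the combination of the description logic $\mathcal{ALCI}$ with linear temporal logic LTL, where temporal operators apply to concepts. Queries may be unions of connected conjunctive queries, and ontologies may contain connected monadic disjunctive rules. First, we show that each such OMQ is in AC⁰, or in ACC⁰ but not AC⁰, or NC¹-complete, or LogSpace-hard and in P, or coNP-complete. We then prove that this classification is decidable, as are FO(<)-, FO(<,≡)- and FO(<,MOD)-rewritability. For atomic queries and rule-free ontologies, these problems are 2ExpSpace-complete. Finally, we consider OMQs with answer variables. The classification extends to the Horn case. Beyond it the P/coNP dichotomy fails, assuming the exponential time hypothesis.

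## 1. Introduction

***Motivation.*** An ontology-mediated query (OMQ) consists of a query and an ontology that supplies background knowledge about incomplete data. The cost of answering it varies greatly within one ontology language. Some OMQs can be rewritten into first-order (FO) queries and passed to a database system, some need recursion, and some are intractable. One would like an algorithm that tells these cases apart. For timestamped data, it has to account for inferences that move both between objects and through time.

**Example 1.** Suppose the data records, at each moment, which units of a power grid are running, which suffer a surge, and which feed or back up other units.

(i) Under the axiom $\exists\mathit{feeds}^-.\mathit{Surge}\sqsubseteq\bigcirc_F\mathit{Unsafe}$, we ask whether an unsafe unit is ever running. This has the FO(<)-rewriting
$$\exists x,t\,\big[\mathit{Run}(x,t)\wedge\big(\mathit{Unsafe}(x,t)\vee\exists y\,(\mathit{feeds}(y,x,t-1)\wedge\mathit{Surge}(y,t-1))\big)\big].$$

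(ii) If we add $\mathit{Unsafe}\sqsubseteq\mathit{Surge}$, the OMQ is still FO-rewritable over any fixed number of timestamps. Over arbitrary data it expresses reachability in layered graphs.

(iii) Under the axiom $\mathit{Due}\sqsubseteq\mathit{Off}\sqcup\bigcirc_F\mathit{Off}\sqcup\bigcirc_F\bigcirc_F\mathit{Off}$, we ask whether some unit must be off at the same time as its backup. This expresses non-3-colourability. Without the last disjunct it reduces to 2-SAT. ⊣

***Problems and related work.*** Each dimension is well understood by itself. Kurucz, Ryzhikov, Savateev and Zakharyaschev (2023) treated propositional LTL OMQs through regular languages. These OMQs obey an AC⁰/ACC⁰/NC¹ trichotomy, and deciding their rewritability is ExpSpace-complete. Bienvenu, ten Cate, Lutz and Wolter (2014) and Feier, Kuusisto and Lutz (2019) treated atemporal $\mathcal{ALC}$ OMQs through constraint satisfaction problems (CSPs). Here there is a P/coNP dichotomy, and FO-rewritability is NExpTime-complete for atomic queries and 2NExpTime-complete for conjunctive ones.

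Kurucz et al. ask for an extension of their results to two-dimensional combinations of LTL with description logics, Schema.org or datalog. The closest result we know is due to Artale, Gnatenko, Ryzhikov and Zakharyaschev (2025). For connected *linear* monadic datalog with the next- and previous-time operators, they decide whether a query is in AC⁰, in ACC⁰, NC¹-complete or LogSpace-hard. That language has no disjunction, existential restrictions or non-linear recursion. Uniform rewritability results for temporal *DL-Lite* were given by Artale et al. (2022).

Some restriction on the temporal behaviour of binary predicates is necessary. With rigid roles, query answering is already undecidable in temporal $\mathcal{EL}$ (Gutiérrez-Basulto, Jung & Kontchakov, 2016). If $\Diamond$ can be applied to binary atoms, membership in AC⁰ is undecidable for linear monadic datalog (Artale et al., 2025).

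***Our contribution.*** We allow all LTL operators on concepts, all constructs of $\mathcal{ALCI}$, and connected conjunctive queries and monadic disjunctive rules whose atoms may be shifted in time by constants. We associate a finite *template* with every Boolean OMQ, and a regular *trace language* with every template. Our first main result is the classification in Table 1 (Theorem 12).

| template | trace language | data complexity | rewritable into |
|---|---|---|---|
| bounded | aperiodic | in AC⁰ | FO(<) |
| bounded | quasi-aperiodic, not aperiodic | in AC⁰ | FO(<,≡) |
| bounded | solvable, not quasi-aperiodic | in ACC⁰, not in AC⁰ | FO(<,MOD) |
| bounded | not solvable | NC¹-complete | FO(RPR) |
| Taylor, not bounded | any | LogSpace-hard, in P | |
| not Taylor | any | coNP-complete | |

*Table 1: Classification of Boolean two-dimensional OMQs.*

In particular, intractability is always witnessed by a fixed number of timestamps. This does not follow directly from the CSP dichotomy theorem. Over $n$ timestamps an individual has exponentially many possible histories, and a single polynomial algorithm has to serve all $n$.

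Our second main result is that the row of a given OMQ is computable (Theorem 15). For atomic queries and rule-free ontologies, deciding rewritability is 2ExpSpace-complete, one exponential above the propositional case.

These results extend to Horn OMQs with answer variables (Proposition 16), including connected temporal monadic datalog with non-linear recursion. For non-Horn OMQs with answer variables, we show that the dichotomy fails under the exponential time hypothesis (Theorem 17). Decidability of rewritability remains open in that case.

***Structure.*** Section 2 introduces OMQs and templates. Section 3 characterises FO-rewritability, and Section 4 tractability. Sections 5 and 6 give the lower and upper bounds for deciding these properties. Section 7 deals with answer variables, and Section 8 concludes. The elimination of conjunctive queries and rules is carried out in the appendix.

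## 2. Preliminaries

***Temporal ontology-mediated queries.*** Predicates have arity $k\ge1$. Unary ones are *concept names* and binary ones are *roles*. *Concepts* are given by
$$C::=\top\mid A\mid\neg C\mid C\sqcap C\mid\exists_iR(C_1,\dots,C_k)\mid C\,\mathsf U\,C\mid C\,\mathsf S\,C.$$
An interpretation has a fixed non-empty domain and interprets each predicate at each moment $t\in\mathbb Z$. The concept $\exists_iR(C_1,\dots,C_k)$ holds of $d$ at $t$ if, at $t$, some $(d_1,\dots,d_k)\in R$ has $d_i=d$ and $d_j\in C_j$ for all $j$. For $k=2$ this gives $\exists R.C$ and $\exists R^-.C$, and for $k=1$ we regard it as an abbreviation of $R\sqcap C_1$. Until and since are strict, so they define $\bigcirc_F,\Diamond_F,\Box_F$ and the past counterparts. We write $\bigcirc^j$ for a shift by $j\in\mathbb Z$.

A *conjunctive query* (CQ) is a non-empty finite set of atoms $C(x,t+j)$ and $R(x_1,\dots,x_k,t+j)$, $k\ge 2$. It has one temporal variable $t$, and the integer offsets $j$ are written in unary. **All CQs are assumed connected**, where two object variables are adjacent if they share an atom. A *rule* has a CQ as its body and, as its head, a possibly empty disjunction of atoms $C(x,t+j)$ on variables of the body. An *ontology* $\mathcal O$ is a finite set of rules and inclusions $C\sqsubseteq D$, required to hold at all moments.

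For a finite signature $\Xi$, a *$\Xi$-ABox* $\mathcal A$ has a non-empty finite set of individuals, a non-empty finite interval $\mathsf{tem}(\mathcal A)$ of timestamps, and a set of atoms $R(a_1,\dots,a_k,\ell)$ over them with $R\in\Xi$. After a shift, $\mathsf{tem}(\mathcal A)=[0,n]$. A *Boolean OMQ* is a pair $\boldsymbol q=(\mathcal O,\Phi)$ with $\Phi$ a finite set of CQs, given together with $\Xi$. Its answer over $\mathcal A$ is *yes* if every model of $\mathcal O$ and $\mathcal A$ has a match of some CQ in $\Phi$. We call $\boldsymbol q$ *plain* if $\mathcal O$ has no rules and $\Phi$ consists of a single atom $C(x,t)$.

We view an ABox as a two-sorted structure, with $<$ on timestamps. The OMQ $\boldsymbol q$ is *$\mathcal L$-rewritable* if an $\mathcal L$-sentence defines the $\Xi$-ABoxes with answer yes. The logics $\mathcal L$ are FO(<) and its extensions FO(<,≡) by congruence predicates on timestamps, FO(<,MOD) by modular counting quantifiers, and FO(RPR) by relational primitive recursion. Hardness for NC¹ and LogSpace refers to AC⁰ reductions.

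***Regular languages.*** A regular language is *aperiodic* if its syntactic monoid contains no non-trivial group. It is *quasi-aperiodic* if, for each $n$, the image of the words of length $n$ contains no such group. It is *solvable* if all groups in the monoid are solvable.

**Fact 2** (Barrington et al., 1992; Straubing, 1994; Compton & Laflamme, 1990). *A regular language is definable in FO(<), FO(<,≡) or FO(<,MOD) iff it is, respectively, aperiodic, quasi-aperiodic or solvable. It is in AC⁰ iff it is quasi-aperiodic. It is always FO(RPR)-definable and in NC¹, and it is NC¹-complete if it is not solvable.*

For the language of an NFA, the three properties are decidable in PSpace (Kurucz et al., 2023).

***Constraint satisfaction.*** We write $\mathbf A\to\mathbf B$ if there is a homomorphism between the finite relational structures $\mathbf A$ and $\mathbf B$. Deciding this for fixed $\mathbf B$ is $\mathrm{CSP}(\mathbf B)$. Every finite structure is homomorphically equivalent to a *core*, that is, a structure whose endomorphisms are all automorphisms.

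The *incidence graph* of a structure joins each atom to each of its entries, once per argument position. Lengths of paths and cycles count atoms. *Trees*, *girth* and *diameter* refer to this multigraph, so a repeated entry is a cycle of length 1.

A *polymorphism* of $\mathbf B$ is a homomorphism $\mathbf B^p\to\mathbf B$. An operation is *cyclic* if $p\ge2$ and it is invariant under rotating its arguments. It is *Siggers* if it satisfies $s(x,y,z,x)=s(y,x,y,z)$. The *power structure* $\mathcal P(\mathbf B)$ consists of the non-empty subsets of $\mathbf B$, with $(U_1,\dots,U_k)\in R$ iff each $U_i$ is the $i$th projection of $R^{\mathbf B}\cap\prod_jU_j$.

**Fact 3.** *Let $\mathbf B$ be a finite structure.*

(a) *$\mathbf B$ has a Siggers polymorphism iff it has a cyclic one* (Siggers, 2010; Kearnes et al., 2014; Barto & Kozik, 2012). *If it does, $\mathrm{CSP}(\mathbf B)$ is in P* (Bulatov, 2017; Zhuk, 2020). *Otherwise it is NP-complete* (Bulatov et al., 2005).

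(b) *For fixed $g$, one can compute from $\mathbf A$ in polynomial time a structure $\mathbf G$ of girth $>g$ such that $\mathbf G\to\mathbf A$, and $\mathbf G\to\mathbf B$ iff $\mathbf A\to\mathbf B$* (Feder & Vardi, 1998; Kun, 2013).

(c) *$\mathcal P(\mathbf B)\to\mathbf B$ iff, whenever $\mathbf A\not\to\mathbf B$, some tree maps to $\mathbf A$ but not to $\mathbf B$* (Feder & Vardi, 1998).

***Templates and OMQs.*** A *template* $\mathfrak B$ consists of a finite set $T$ of *colours*, a relation $R^{\mathfrak B}\subseteq T^k$ for each $k$-ary predicate of its signature, and a transition relation $\leadsto$ in which every colour has a successor and a predecessor. A *run* is a $\leadsto$-path.

A *colouring* of an ABox assigns a colour $c(a,t)$ to every *cell* $(a,t)$, where $a$ is an individual and $t\in\mathbb Z$. Each $c(a,\cdot)$ must be a run, and $(c(a_1,t),\dots,c(a_k,t))\in R^{\mathfrak B}$ must hold for every atom $R(a_1,\dots,a_k,t)$. As runs can always be prolonged, it suffices to colour the timestamps of the ABox.

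ABoxes with timestamps in $[0,n]$ are ordinary structures with predicates $R_t$, $0\le t\le n$. This defines homomorphisms, trees and girth for ABoxes. Let $\mathbf B_n$ be the structure whose elements are the runs $\rho\colon[0,n]\to T$, with
$$(\rho_1,\dots,\rho_k)\in R_t\quad\text{iff}\quad(\rho_1(t),\dots,\rho_k(t))\in R^{\mathfrak B}.$$
Such an ABox is colourable iff it maps to $\mathbf B_n$.

The following is the usual type construction for temporal description logics (Lutz, Wolter & Zakharyaschev, 2008).

**Lemma 4.** *For a rule-free ontology $\mathcal O$ and a signature $\Xi$, one can construct in exponential time a template such that a $\Xi$-ABox is colourable iff it is consistent with $\mathcal O$. A consistent ABox has a model whose non-unary atoms are those of the ABox together with disjoint, possibly infinite, trees attached to its individuals.*

*Proof.* A *type* is a set of subconcepts of $\mathcal O$ and concept names of $\Xi$ that respects the Boolean connectives and the inclusions in $\mathcal O$. Put $\tau\leadsto\tau'$ if, for every subconcept $C\,\mathsf U\,D$,
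$$C\,\mathsf U\,D\in\tau\quad\text{iff}\quad D\in\tau'\ \text{ or }\ \{C,\ C\,\mathsf U\,D\}\subseteq\tau',$$
and symmetrically for $\mathsf S$. Let $A^{\mathfrak B}=\{\tau\mid A\in\tau\}$. For non-unary $R$, put $(\tau_1,\dots,\tau_k)\in R^{\mathfrak B}$ if $\tau_i$ contains each subconcept $\exists_iR(C_1,\dots,C_k)$ for which $C_j\in\tau_j$ for all $j$. A run indexed by $\mathbb Z$ is *full* if each occurrence of $C\,\mathsf U\,D$ is followed by one of $D$, and symmetrically for $\mathsf S$.

Let $T$ be the largest set of types such that, for every $\tau\in T$:

- $\tau$ lies on a full run within $T$;
- each $\exists_iR(C_1,\dots,C_k)\in\tau$ has a witness in $R^{\mathfrak B}\cap T^k$ with $\tau_i=\tau$ and $C_j\in\tau_j$ for all $j$.

It is computed by repeatedly deleting offending types. The types realised in a model of $\mathcal O$ satisfy both conditions, so a model gives a colouring.

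Conversely, take a colouring of $[0,n]$. Prolong each run by the left half of a full run through its first colour and the right half of a full run through its last colour. The result is full, because unfulfilled obligations propagate along $\leadsto$. For each existential concept in each cell, add a witnessing tuple whose other entries are fresh elements equipped with full runs, and repeat. Interpret concept names according to the types. By induction on concepts, each cell satisfies exactly the concepts in its type. □

For a plain OMQ with query $C$, the answer is yes iff the ABox is inconsistent with $\mathcal O\cup\{C\sqsubseteq\bot\}$. Lemma 4 therefore gives the plain case of the next lemma. The general case is proved in the appendix.

**Lemma 5.** *For a Boolean OMQ $\boldsymbol q$, one can construct in doubly exponential time a template $\mathfrak B_{\boldsymbol q}$ over a signature $\Xi'$, a number $g$, and maps $\mathcal A\mapsto\mathcal A^\sharp$ and $\mathcal J\mapsto\mathcal J^\flat$ between $\Xi$- and $\Xi'$-ABoxes such that:*

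(i) *the answer over $\mathcal A$ is yes iff $\mathcal A^\sharp$ is uncolourable;*

(ii) *if $\mathcal J$ has girth $>g$, then $\mathcal J$ is uncolourable iff the answer over $\mathcal J^\flat$ is yes.*

*Both maps keep the individuals and define the new atoms in FO(<). The first keeps the timestamps, and the second appends constantly many. For plain $\boldsymbol q$, both are the identity and exponential time suffices.*

If $T=\emptyset$, the answer is always yes. We put such OMQs in the first row of Table 1 and assume $T\neq\emptyset$ from now on.

## 3. Characterising FO-rewritability

An uncolourable tree is *minimal* if deleting any atom makes it colourable. A template is *bounded* if

- **(b1)** every uncolourable ABox receives a homomorphism from an uncolourable tree, and
- **(b2)** the minimal uncolourable trees have bounded diameter.

This adapts finite duality of CSPs (Larose, Loten & Tardif, 2007). Here the trees may still be arbitrarily large, since an individual can have neighbours at arbitrarily many moments.

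A *run through* a word $w=\gamma_0\dots\gamma_n$ of subsets of $T$ is a run $\rho$ with $\rho(t)\in\gamma_t$ for all $t$. Let $S(w,p)$ be the set of values $\rho(p)$ of such runs. For a predicate $R$, a position $i$ and sets $S_j\subseteq T$, put
$$\mu_{R,i}\big((S_j)_{j\ne i}\big)=\{\tau_i\mid(\tau_1,\dots,\tau_k)\in R^{\mathfrak B},\ \tau_j\in S_j\text{ for }j\ne i\}.$$
Let $\Gamma$ and $\mathcal S$ be the least families of subsets of $T$ such that

- $\Gamma$ contains $T$ and is closed under intersection;
- $\mathcal S$ contains $S(w,p)$ for all $w\in\Gamma^+$ and all positions $p$ of $w$;
- $\Gamma$ contains all *messages*, that is, all sets $\mu_{R,i}((S_j)_{j\neq i})$ with $S_j\in\mathcal S$.

The *trace language* $\boldsymbol L$ consists of the words in $\Gamma^+$ through which there is no run. Its complement has an NFA with $|T|+1$ states.

These families have a concrete meaning. A *pendant* is a tree with a cell $(a,t)$ such that all atoms containing $a$ have timestamp $t$. It *defines* the set of colours that $(a,t)$ takes in its colourings. Gluing a shifted copy of a pendant to a cell of another ABox restricts that cell to this set and has no other effect. Cutting a tree at one individual leaves a pendant at each timestamp. So, by induction, $\Gamma$ consists of the sets defined by pendants, and $\mathcal S$ of the sets of possible colours of a cell in a tree.

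**Theorem 6.** *Let $\boldsymbol q$ be a Boolean OMQ and $\boldsymbol L$ the trace language of $\mathfrak B_{\boldsymbol q}$.*

(i) *For $\mathcal L\in\{\mathrm{FO}(<),\mathrm{FO}(<,\equiv),\mathrm{FO}(<,\mathrm{MOD})\}$, $\boldsymbol q$ is $\mathcal L$-rewritable iff $\mathfrak B_{\boldsymbol q}$ is bounded and $\boldsymbol L$ is $\mathcal L$-definable.*

(ii) *If $\mathfrak B_{\boldsymbol q}$ is bounded, then $\boldsymbol q$ is FO(RPR)-rewritable and in NC¹, and $\boldsymbol L$ is AC⁰-reducible to answering $\boldsymbol q$.*

(iii) *If $\mathfrak B_{\boldsymbol q}$ is not bounded, then answering $\boldsymbol q$ is LogSpace-hard.*

A separation into a relational and a temporal condition also appears in the linear case studied by Artale et al. (2025).

### 3.1 Bounded templates

For a bounded template, a fixed number of rounds of message passing decides colourability. The messages need not be definable in $\mathcal L$, but they are definable up to an equivalence that no tree can detect.

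**Lemma 7.** *Let $\mathcal L$ be any of our four logics. If $\mathfrak B$ is bounded and $\boldsymbol L$ is $\mathcal L$-definable, then uncolourability is $\mathcal L$-definable.*

*Proof.* Given an ABox $\mathcal A$ over $[0,n]$, define words $w_a^r\in\Gamma^{n+1}$ by $w^0_a(t)=T$ and
$$w_a^{r+1}(t)=\bigcap_{R(a_1,\dots,a_k,t)\in\mathcal A,\ a_i=a}\mu_{R,i}\big((S(w^r_{a_j},t))_{j\ne i}\big).$$
Two observations follow by induction on $r$. First, in any colouring the run of $a$ goes through $w_a^r$. Second, if a rooted tree of depth $<r$ maps to $\mathcal A$ with its root sent to $a$, then every run through $w_a^r$ extends to a colouring of the tree. Indeed, for each atom at the root, the message supplies colours for the other entries, and these colours lie on runs through the words of round $r-1$.

If $d$ is the bound in (b2), it follows from (b1) that
$$\mathcal A\text{ is uncolourable}\quad\text{iff}\quad w_a^{d+1}\in\boldsymbol L\text{ for some }a.\tag{1}$$

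For $\gamma,\gamma'\in\Gamma$, write $\gamma\approx\gamma'$ if they are disjoint from the same members of $\mathcal S$. For $S,S'\in\mathcal S$, write $S\sim S'$ if they are disjoint from the same members of $\Gamma$. These equivalences have three properties.

(a) Let $\delta\in\Gamma$, and let $w'$ result from $w$ by intersecting its $p$th letter with $\delta$. Then $S(w,p)\cap\delta=S(w',p)\in\mathcal S$, and this set is empty iff $w'\in\boldsymbol L$.

(b) By (a), $\approx$ is a congruence for intersection. Also, $u\gamma v\in\boldsymbol L$ iff $\gamma\cap S(uTv,|u|)=\emptyset$. Hence both membership of $w$ in $\boldsymbol L$ and the $\sim$-class of $S(w,p)$ depend only on the $\approx$-classes of the letters.

(c) The $\approx$-class of a message depends only on the $\sim$-classes of its arguments. To see this, take $S_1,\dots,S_k\in\mathcal S$. For every $j$, the condition $R^{\mathfrak B}\cap\prod_lS_l=\emptyset$ says that $S_j$ is disjoint from $\mu_{R,j}((S_l)_{l\ne j})\in\Gamma$. So it is unchanged when the $S_j$, $j\ne i$, are replaced one at a time by equivalent sets. Reading the same condition at position $i$ gives the claim.

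We now construct, by induction on $r$, $\mathcal L$-formulas in $x,t$ that specify the $\approx$-class of $w_x^r(t)$. Choose a representative of each class, and substitute the formulas for round $r$ for the letter predicates in a sentence defining $\boldsymbol L$. Do this for each $\delta\in\Gamma$, intersecting the letter at $t$ with $\delta$. By (a) and (b), the resulting formulas determine the $\sim$-class of $S(w^r_x,t)$. By (c), existential quantification over individuals then expresses which classes of messages arrive at a cell. By (b), these determine the class of their intersection. Finally, (1) gives the required sentence. □

Call a map from non-empty words to ABoxes *simple* if it is an FO(<)-interpretation in which individuals and timestamps are represented by pairs of a position and an index from a fixed finite set. Sentences of FO(<) and FO(<,MOD) pull back along simple maps to sentences of the same logic. So do sentences of FO(<,≡), if the timestamps are the positions padded by constantly many points at both ends. Composing with $\flat$ preserves these conditions.

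**Lemma 8.** *There is a simple map $w\mapsto\mathcal A_w$ from $\Gamma^+$ to trees, with timestamps of the form just described, such that $w\in\boldsymbol L$ iff $\mathcal A_w$ is uncolourable.*

*Proof.* Fix a pendant for every letter. For $w=\gamma_0\dots\gamma_n$, take one individual $a$ and glue a copy of the pendant for $\gamma_t$ to $(a,t)$, for every $t$. □

### 3.2 Unbounded templates

An *entry* of a tree is a distinguished cell. An *exit* is a distinguished cell $(a,t)$ such that $a$ occurs in exactly one atom, whose timestamp is $t$. A *source* is a tree with an exit, a *sink* is a tree with an entry, and a *link* has both, on different individuals. Their colourings define, respectively, sets $X,Y\subseteq T$ and a relation $Z\subseteq T\times T$ from entry to exit.

We *plug* an exit into an entry by aligning their times and identifying their individuals. This composes the corresponding relations. A source, a link and a sink form a *pump* if
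$$X\ne\emptyset,\qquad Y\ne\emptyset,\qquad X\cap Y=\emptyset,\qquad Z[X]=X,\qquad Z^{-1}[Y]=Y.$$
A chain of copies of the link is then uncolourable when both the source and the sink are plugged in, and colourable when either is missing.

**Lemma 9.** *Condition (b2) fails iff there is a pump.*

*Proof.* Given a pump, consider a chain of $k$ links with both ends plugged in. A minimal uncolourable subtree contains atoms of both the source and the sink, so its diameter is at least $k$.

Conversely, take a minimal uncolourable tree with a path $a_0e_1a_1\dots e_ma_m$ in its incidence graph, where $m>4^{|T|}+1$. For $1\le j<m$, cut the edge between the atom $e_j$ and the individual $a_j$. This leaves a source, whose exit is a fresh copy of $a_j$, and a sink. The sets $X_j,Y_j$ they define are disjoint, and non-empty by minimality. Choose $j<j'$ with $(X_j,Y_j)=(X_{j'},Y_{j'})$. The part between the two cuts is the required link. □

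For finite CSPs, failure of FO-definability implies LogSpace-hardness (Larose & Tesson, 2009; see Dorochko & Wrona, 2026, for an infinite-domain version). We need a version that allows drift in time and uses only ABoxes of large girth.

**Lemma 10.** *Let $\mathfrak B$ be unbounded and $g\ge1$. There is a map from sequences $\pi_1,\dots,\pi_k$ of permutations of $\{1,\dots,m\}$ to ABoxes of girth $>g$ such that the ABox is uncolourable iff $\pi_k\circ\dots\circ\pi_1$ fixes $1$. The map is computable in AC⁰ from the permutation matrices, and it is simple for fixed $m$.*

*Proof.* Suppose first that (b2) fails, and take a pump. Make a copy $(x,i)$ of its link for all $x\le m$ and $i\le k$, where copies with the same $i$ occupy the same times. Plug the exit of $(x,i)$ into the entry of $(\pi_i(x),i+1)$. Here $(1,k+1)$ is the sink and the other $(y,k+1)$ are bare individuals. Plug the source into $(1,1)$. The result is a forest of $m$ chains, and one chain contains both the source and the sink iff the product fixes $1$. Each atom depends on at most one matrix entry, and consecutive layers are shifted in time by a constant. So the map has the required form.

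Now suppose that (b1) fails for an ABox $\mathcal A$ over $[0,n]$. Let $\mathbf B$ be the core of $\mathbf B_n$, and let $\mathbf B^c$ be its expansion by a unary *label* $\{b\}$ for each element $b$. We find a pump for $\mathbf B^c$ and then remove the labels.

*Step 1: the minimal trees not mapping to $\mathbf B^c$ have unbounded diameter.* Suppose $d$ is a bound. By Fact 3(b), there is $\mathbf G_0\to\mathcal A$ of girth $>2d+2$ with $\mathbf G_0\not\to\mathbf B$. Call a partial labelling of $\mathbf G_0$ *safe* if every labelled subtree maps to $\mathbf B^c$. The empty labelling is safe by the choice of $\mathcal A$.

Given a safe labelling and an unlabelled element $v$, the ball of radius $d$ around $v$ is a tree, so it has a homomorphism $h$ to $\mathbf B^c$. Label $v$ with $h(v)$. A minimal subtree violating safety would contain the new label and so lie in the ball, which is impossible. Thus we can label all elements safely. A total safe labelling is a homomorphism $\mathbf G_0\to\mathbf B$, a contradiction.

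*Step 2: a gadget for labels.* We construct a structure $\mathbf G$ of girth $>g$ with elements $u_b,v_b$, for $b\in\mathbf B$, at pairwise distance $>g$, such that:

- some homomorphism $\mathbf G\to\mathbf B$ sends $u_b$ and $v_b$ to $b$, for all $b$;
- for every homomorphism $h\colon\mathbf G\to\mathbf B$ there is an automorphism $\alpha$ of $\mathbf B$ with $h(u_b)=h(v_b)=\alpha(b)$ for all $b$.

The gadget is akin to the uniquely colourable graphs of Nešetřil and Zhu (2004), and it uses trees of walks as in Briceño et al. (2021).

Define rooted trees $W_{b,r}$, each with a homomorphism $\lambda$ to $\mathbf B$ that sends the root to $b$. The tree $W_{b,0}$ is a single *leaf*. For each tuple $(b_1,\dots,b_k)$ of a relation $R$ of $\mathbf B$ and each $i$ with $b_i=b$, the tree $W_{b,r+1}$ has an $R$-atom. Its $i$th entry is the root, and its $j$th entry, for $j\ne i$, is the root of a fresh copy of $W_{b_j,r}$.

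We claim that a homomorphism to $\mathbf B$ that agrees with $\alpha\circ\lambda$ on the leaves, for an automorphism $\alpha$, agrees with it everywhere. We may assume $\alpha$ is the identity. By induction, the image $c$ of the root can replace any one occurrence of $b$ in any tuple of $\mathbf B$. Repeating such replacements shows that the map sending $b$ to $c$ and fixing everything else is an endomorphism. Since $\mathbf B$ is a core, $c=b$.

Let $F$ be the disjoint union of two copies of each $W_{b,g}$, and let $\bar z$ list its leaves. There are leaves because, by Step 1, $\mathbf B$ has a non-unary tuple. Expand $\mathbf B$ by a new relation $N$ in two ways. In $\mathbf B^+$ it contains only $\lambda(\bar z)$. In $\mathbf B^-$ it contains all tuples except the automorphic images of $\lambda(\bar z)$. Then $\mathbf B^+\not\to\mathbf B^-$, so Fact 3(b) gives $\mathbf G_1\to\mathbf B^+$ of girth $>g$ with $\mathbf G_1\not\to\mathbf B^-$.

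To obtain $\mathbf G$, replace each $N$-atom of $\mathbf G_1$ by a copy of $F$ whose leaves are the entries of that atom. Then identify corresponding roots in all copies, and call them $u_b,v_b$.

The homomorphism $\mathbf G_1\to\mathbf B^+$ extends by $\lambda$, which gives the first property. Any homomorphism $\mathbf G\to\mathbf B$ sends some former $N$-atom to an automorphic image of $\lambda(\bar z)$, so the claim gives the second. A cycle through a root, or a path between two roots, has length at least $2g$. Any other cycle contracts to a closed non-backtracking walk in $\mathbf G_1$, so it has length $>g$.

*Step 3: the reduction.* Regard $\mathbf B^c$ as a template with all transitions allowed. By Step 1 and the proof of Lemma 9, it has a pump that uses only the timestamp $0$. The first part of the proof gives forests $\mathbf D$ such that $\mathbf D\not\to\mathbf B^c$ iff the product fixes $1$.

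Replace each label $b$ on an element $x$ of $\mathbf D$ by a fresh copy of $\mathbf G$, identifying $v_b$ with $x$. Let all copies share the elements $u_{b'}$, $b'\in\mathbf B$. These force the same automorphism in every copy, so the result maps to $\mathbf B$ iff $\mathbf D\to\mathbf B^c$. A cycle that is not inside one copy of $\mathbf G$ passes between two roots of some copy, so the girth exceeds $g$. The result is the required ABox over $[0,n]$. □

*Proof of Theorem 6.* Deciding whether a product of permutations fixes $1$ is LogSpace-complete (Immerman & Landau, 1995). So Lemmas 10 and 5(ii) give (iii).

For $m=5$, this problem is a regular language with the unsolvable syntactic monoid $S_5$. By Fact 2, an OMQ with an unbounded template is therefore not FO(<,MOD)-rewritable. By Lemmas 8 and 5(ii), an $\mathcal L$-rewriting of $\boldsymbol q$ gives an $\mathcal L$-definition of $\boldsymbol L$, and $\boldsymbol L$ reduces to $\boldsymbol q$. The rewritings in (i) and (ii) come from Lemmas 7 and 5(i). The construction in Lemma 7 also gives constant-depth circuits with gates for $\boldsymbol L$, and hence membership in NC¹. □

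## 4. Characterising Tractability

Call a template *Taylor* if every $\mathbf B_n$ has a Siggers polymorphism.

A polymorphism of $\mathbf B_n$ acts on whole runs, and its value at one moment may depend on its arguments at all moments. We use two successive subset constructions to make it act on each moment separately. Cyclic operations are needed for this step: their defining identity repeats no variable on either side, so it survives passing to subsets. Constraints given by automata are also studied by Bulatov, Gong, Khoussainov and Wang (2026), who prove a dichotomy over the Boolean domain.

**Theorem 11.** *If $\mathfrak B_{\boldsymbol q}$ is Taylor, then answering $\boldsymbol q$ is in P. Otherwise it is coNP-complete.*

*Proof.* Membership in coNP follows from Lemma 5(i). If some $\mathbf B_n$ has no Siggers polymorphism, hardness follows from Fact 3(a,b) and Lemma 5(ii). So suppose $\mathfrak B=\mathfrak B_{\boldsymbol q}$ is Taylor. We decide colourability in polynomial time.

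*Step 1: a fixed domain.* For $U\subseteq T$, let $\mathrm{post}(U)$ be the set of $\leadsto$-successors of colours in $U$. Let $D$ consist of the pairs $(H,\mathcal U)$, where $H$ is a non-empty subset of $T$ and $\mathcal U$ is a family of non-empty subsets of $T$. Define relations on $D$ by
$$\begin{aligned}
R^D\big((H_1,\mathcal U_1),\dots,(H_k,\mathcal U_k)\big)&\iff H_1\times\dots\times H_k\subseteq R^{\mathfrak B},\\
\mathit{Init}(H,\mathcal U)&\iff H\in\mathcal U,\\
\mathit{Next}\big((H,\mathcal U),(H',\mathcal U')\big)&\iff\mathrm{post}(U)\cap H'\in\mathcal U'\text{ for all }U\in\mathcal U.
\end{aligned}$$
An ABox over $[0,n]$ gives a constraint system whose variables are its cells in $[0,n]$. We impose $\mathit{Init}$ at time $0$, $\mathit{Next}$ on consecutive cells of an individual, and $R^D$ for each atom.

A colouring $c$ gives the solution $(\{c(a,t)\},\{\{c(a,t)\}\})$. For the converse, let $\mathrm{end}(P)$ be the set of last colours of runs through a word $P$. If a solution assigns $(H_t,\mathcal U_t)$ to $(a,t)$, then $\mathrm{end}(H_0\dots H_t)\in\mathcal U_t$ by induction on $t$. So there is a run through $H_0\dots H_n$. Choosing one for each individual gives a colouring. Thus the system is solvable iff the ABox is colourable.

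*Step 2: operations at each moment.* By Fact 3(a), $\mathbf B_n$ has a cyclic polymorphism $f$, say of arity $p$. For non-empty $H^1,\dots,H^p\subseteq T$, put
$$F_t(H^1,\dots,H^p)=\{f(\rho^1,\dots,\rho^p)(t)\mid\rho^i\in\mathbf B_n,\ \rho^i(t)\in H^i\text{ for all }i\}.$$
This set is non-empty. For words $P^1,\dots,P^p$ of non-empty sets, indexed by $[0,t]$, let $F(P^1,\dots,P^p)$ be the word obtained by applying $F_0,\dots,F_t$ letter by letter. Letting the $P^i$ range over these words, put
$$G_t(\mathcal U^1,\dots,\mathcal U^p)=\{\mathrm{end}(F(P^1,\dots,P^p))\mid\mathrm{end}(P^i)\in\mathcal U^i\text{ for all }i\}.$$
If there are runs through all $P^i$, we can prolong them to $[0,n]$ and apply $f$, which gives a run through $F(P^1,\dots,P^p)$. Hence the members of $G_t(\dots)$ are non-empty, and $f_t=(F_t,G_t)$ is an operation on $D$. It is cyclic because $f$ is. We check that these operations preserve the constraints.

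- *$R^D$.* Suppose $H_1^i\times\dots\times H_k^i\subseteq R^{\mathfrak B}$ for all $i$. For any runs with $\rho^i_j(t)\in H^i_j$, all tuples $(\rho^i_1,\dots,\rho^i_k)$ are in $R_t$. So is their image under $f$. Thus $\prod_jF_t(H^1_j,\dots,H^p_j)\subseteq R^{\mathfrak B}$.
- *$\mathit{Init}$.* It is preserved by $f_0$, since $\mathrm{end}(H)=H$ for a one-letter word.
- *$\mathit{Next}$.* Suppose $\mathit{Next}((H^i,\mathcal U^i),(K^i,\mathcal V^i))$ for all $i$. Let $U=\mathrm{end}(F(P^1,\dots,P^p))$ with $\mathrm{end}(P^i)\in\mathcal U^i$. Then $\mathrm{end}(P^iK^i)\in\mathcal V^i$, and so
$$\mathrm{post}(U)\cap F_{t+1}(K^1,\dots,K^p)=\mathrm{end}(F(P^1K^1,\dots,P^pK^p))\in G_{t+1}(\mathcal V^1,\dots,\mathcal V^p).$$
Hence the pair $(f_t,f_{t+1})$ preserves $\mathit{Next}$.

Consider the structure on $D\times[0,n]$ with the following separate relations: each layer, a copy of $R^D$ in each layer, $\mathit{Init}$ in layer $0$, and a copy of $\mathit{Next}$ between each two consecutive layers. The $f_t$, extended by one constant value on tuples that mix layers, form a cyclic polymorphism. By Fact 3(a), the structure has a Siggers polymorphism. Its restrictions to the layers are Siggers operations $s_0,\dots,s_n$ on $D$ such that
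$$\text{each }s_t\text{ preserves all }R^D,\qquad s_0\text{ preserves }\mathit{Init},\qquad(s_t,s_{t+1})\text{ preserves }\mathit{Next}.\tag{2}$$

*Step 3: one tractable CSP for all $n$.* The set $\Sigma$ of Siggers operations on $D$ that preserve all $R^D$ is finite and independent of $n$. So a sequence satisfying (2) can be found in polynomial time by searching for a path in a fixed graph.

Let $\mathbf D^*$ be the structure on $D\times\Sigma$ with the following separate relations: a copy of $R^D$ in each layer $s$, a copy of $\mathit{Init}$ in layer $s$ whenever $s$ preserves it, and a copy of $\mathit{Next}$ from layer $s$ to layer $s'$ whenever $(s,s')$ preserves it. Apply $s$ within layer $s$, and take one constant value on mixed quadruples. This is a Siggers polymorphism, since both sides of the Siggers identity contain the same variables. Hence $\mathrm{CSP}(\mathbf D^*)$ is in P. Using layer $s_t$ at time $t$ turns the system of Step 1 into an equivalent instance of $\mathrm{CSP}(\mathbf D^*)$. □

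**Theorem 12.** *Every Boolean OMQ belongs to exactly one row of Table 1 and has the properties listed there. In particular, it is in AC⁰ iff it is FO(<,≡)-rewritable.*

*Proof.* A bounded template is Taylor. Indeed, (b1) and Fact 3(c) give $h\colon\mathcal P(\mathbf B_n)\to\mathbf B_n$, and $h(\{x_1,\dots,x_4\})$ is a Siggers polymorphism. So the rows are exclusive and exhaustive. The rest follows from Fact 2 and Theorems 6 and 11, since LogSpace-hard problems are not in AC⁰. □

## 5. Deciding Rewritability and Tractability: 2ExpSpace-hardness

**Theorem 13.** *It is 2ExpSpace-hard to distinguish FO(<)-rewritable OMQs from OMQs that are coNP-hard and have an unbounded template. This holds for plain OMQs with an atomic query and an ontology in $\mathcal{ALC}$ with temporal operators.*

*Proof.* We reduce the following tiling problem. The input consists of a set of tiles, a subset $\mathit{Left}$, binary relations $\mathit{Hor}$ and $\mathit{Ver}$, and $m\ge 1$ in unary. Put $W=2^{2^m}$. The question is whether there is a sequence $(s_i)_{i\in\mathbb Z}$ of tiles with
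$$(s_i,s_{i+1})\in\mathit{Hor},\qquad(s_i,s_{i+W})\in\mathit{Ver},\qquad s_i\in\mathit{Left}\iff W\text{ divides }i.$$
This problem is 2ExpSpace-hard by the usual encoding of a deterministic machine, with a clock added. A row of $W$ tiles holds a configuration and a $W$-bit clock that increases modulo $2^W$ from row to row. A row with clock $0$ holds the initial configuration, and any other row holds the successor of the previous configuration. Accepting configurations repeat, and rejecting states have no tiles. For a polynomial $m$ large enough that the machine fits in a row and halts in fewer than $2^W$ steps, a tiling exists iff the machine accepts.

We lay the sequence along the timeline using nested counters (Stockmeyer, 1974). Concept names $I_1,\dots,I_m$ count time modulo $2^m$, and $Z$ says that this counter is $0$. The moments satisfying $Z$ start *blocks* of length $2^m$. The values of a concept name $B$ in a block give its *address* in $[0,W)$, least significant bit first. Tiles are also concept names. The data signature consists of marks $X,Y$ and roles $E,G$. We use further concept names $J_1,\dots,J_m$ and the abbreviations
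$$\begin{aligned}
C^Y&=\Diamond_F(Y\sqcap C), &K&=Z\sqcup\big(B\,\mathsf S\,(Z\sqcap B)\big),\\
N&=Z\sqcap\neg B\sqcap(\neg B\,\mathsf U\,Z), &\mathit{One}(C)&=\neg C\,\mathsf U\,\big(C\sqcap(Y\sqcup(\neg C\,\mathsf U\,(\neg C\sqcap Y)))\big),\\
\mathit{Sel}&=B\sqcap\textstyle\bigwedge_j(I_j\leftrightarrow J_j), &V&=\mathit{Sel}\sqcup\big(\neg Z\,\mathsf U\,(\neg Z\sqcap\mathit{Sel})\big).
\end{aligned}$$
Thus $K$ is the carry for incrementing an address, and $N$ starts a block with address $0$. The concept $\mathit{One}(C)$ says that $C$ holds exactly once after the present moment, up to and including a later $Y$. At the start of a block, $V$ is the address bit selected by the $J_j$.

The ontology has a *mode* concept $M$ and the following axioms:

1. $X\sqsubseteq\neg\Diamond_FX$ and $Y\sqsubseteq\neg\Diamond_FY$.
2. $P\equiv\bigcirc_FP$, for $P\in\{M,J_1,\dots,J_m\}$.
3. $P\sqsubseteq\forall E.P$ and $\neg P\sqsubseteq\forall E.\neg P$, for $P$ among $M$, $B$, the $I_j$ and the tiles.
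4. $\neg M\sqsubseteq C_1\sqcup C_2\sqcup C_3$ and $C_i\sqsubseteq\forall G.\neg C_i$, for $i=1,2,3$.

It also has the following axioms, each with $M$ as an additional conjunct on the left:

5. The $I_j$ count as described. Exactly one tile holds at the start of each block, and it is in $\mathit{Left}$ iff $N$ holds. The tiles of consecutive blocks are in $\mathit{Hor}$.
6. $X\sqcap\mathit{One}(Z)\sqcap\bigwedge_j(I_j\leftrightarrow I_j^Y)\sqsubseteq\big(B^Y\leftrightarrow\neg(B\leftrightarrow K)\big)$.
7. $X\sqcap Z\sqcap Z^Y\sqcap\mathit{One}(N)\sqcap s\sqcap(s')^Y\sqsubseteq\neg(V\leftrightarrow V^Y)$, for $(s,s')\notin\mathit{Ver}$.

The query is a fresh concept name, so the answer is yes iff the ABox is inconsistent.

Suppose a tiling exists. We claim that an ABox is consistent iff no individual has two $X$-marks or two $Y$-marks, which is an FO(<) condition. It is necessary by axiom 1. If it holds, make $M$ true everywhere and give all individuals the same encoding of the tiling. Only axiom 7 needs attention, and its premise holds at most once for each individual. When it does, the two marked blocks are not $W$ blocks apart. Since $\mathit{One}(N)$ holds, their addresses differ. Let the $J_j$ of this individual select a differing bit.

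Suppose no tiling exists. Let the ABox $\mathcal K_n$ have an individual $o$ and individuals $a_{xy}$, for $0\le x<y\le n$. Its atoms are $X(a_{xy},x)$, $Y(a_{xy},y)$, and $E(o,a_{xy},t)$ for all $t\in[0,n]$. In a model where $o$ satisfies $M$, all these individuals carry the same encoding on $[0,n]$. For the complete blocks in this interval, axiom 6 makes consecutive addresses increase by $1$ modulo $W$. Axiom 7 then enforces $\mathit{Ver}$, since blocks at distance $W$ have equal addresses.

If such models existed for all $n$, König's lemma would give a tiling. So some $\mathcal K_n$ forces $\neg M$ at $o$. Given a graph, add its edges as $G$-atoms at time $0$, and add $E(o,v,0)$ for every vertex $v$. The result is consistent iff the graph is 3-colourable, so the OMQ is coNP-hard.

For the 4-clique this ABox is inconsistent. Every tree that maps to it is consistent, since we can make $M$ false everywhere and 3-colour the tree. Hence (b1) fails. □

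## 6. Deciding Rewritability and Tractability in 2ExpSpace

Both (b1) and the Taylor condition ask for a homomorphism for every $n$. The next lemma decides conditions of this kind.

**Lemma 14.** *Let $\mathfrak A$ and $\mathfrak B$ be templates over the same signature, with run structures $\mathbf A_n$ and $\mathbf B_n$. Whether $\mathbf A_n\to\mathbf B_n$ for all $n$ is decidable in space polynomial in $|\mathfrak A|+2^{|\mathfrak B|}$.*

*Proof.* We claim that $\mathbf A_n\to\mathbf B_n$ iff there are maps $H_0,\dots,H_n$ from colours of $\mathfrak A$ to sets of colours of $\mathfrak B$ such that:

(a) $H_t(\alpha_1)\times\dots\times H_t(\alpha_k)\subseteq R^{\mathfrak B}$ whenever $(\alpha_1,\dots,\alpha_k)\in R^{\mathfrak A}$;

(b) for every run $\alpha_0\dots\alpha_n$ of $\mathfrak A$, there is a run of $\mathfrak B$ through $H_0(\alpha_0)\dots H_n(\alpha_n)$.

Given a homomorphism $h$, take $H_t(\alpha)=\{h(\sigma)(t)\mid\sigma\in\mathbf A_n,\ \sigma(t)=\alpha\}$. Then (b) is clear, and (a) holds because membership in $R_t$ depends only on time $t$. Conversely, any choice of runs as in (b) is a homomorphism by (a).

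Guess maps $H_0,H_1,\dots$ satisfying (a), one at a time. After step $t$, store the set of pairs
$$\big(\alpha_t,\ \mathrm{end}(H_0(\alpha_0)\dots H_t(\alpha_t))\big)$$
over all runs $\alpha_0\dots\alpha_t$, and reject if a second component is empty. This set can be updated from its previous value and the next map. It needs at most $b=|\mathfrak A|\cdot2^{|\mathfrak B|}$ bits. Arbitrarily long successful sequences exist iff one of length $2^b+1$ does, and a binary counter checks this. Savitch's theorem completes the proof. □

**Theorem 15.** *The row of Table 1 containing a given Boolean OMQ can be computed in triply exponential space, and in doubly exponential space for plain OMQs. For plain OMQs, each of the following properties is 2ExpSpace-complete:*

- *FO(<)-, FO(<,≡)- and FO(<,MOD)-rewritability, and membership in AC⁰;*
- *membership in ACC⁰, unless ACC⁰ = NC¹;*
- *membership in NC¹, unless LogSpace ⊆ NC¹;*
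- *membership in P, unless P = NP.*

*Proof.* The lower bounds follow from Theorems 13 and 6. By Lemma 5 and Theorems 6 and 12, it remains to decide the properties of a template $\mathfrak B$ in space $2^{\mathrm{poly}(|\mathfrak B|)}$.

*The Taylor condition.* The Siggers identity generates an equivalence relation on quadruples. A quadruple has the shape of both sides of the identity only if it has the form $xyxx$. Consequently, each equivalence class is an instance of one of the patterns
$$\{xyzw\},\qquad\{xyzx,\ yxyz\},\qquad\{xyxx,\ yxyx,\ yxxy\},$$
and each instance of a pattern lies within one class.

Let a colour of $\mathfrak A$ be a pattern together with an assignment of colours of $\mathfrak B$ to its variables. Transitions keep the pattern and follow $\leadsto$ in each variable. A tuple of colours is in $R^{\mathfrak A}$ if one can choose a quadruple from each so that all four coordinate tuples are in $R^{\mathfrak B}$.

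The elements of $\mathbf A_n$ are then the instances of the patterns over $\mathbf B_n$. A Siggers polymorphism is constant on each instance, so it gives $\mathbf A_n\to\mathbf B_n$. Conversely, such a homomorphism gives a Siggers polymorphism once each class is represented by an instance equal to it. Apply Lemma 14.

*Condition (b1).* Let $\mathfrak A$ be the power structure of $\mathfrak B$, with $\leadsto$ treated as a binary relation. Then $\mathbf A_n$ and $\mathcal P(\mathbf B_n)$ are homomorphically equivalent. In one direction, send a set of runs to its sequence of projections. In the other, send $U_0\dots U_n$ to the set of all runs through it, whose projections are exactly the $U_t$. Apply Fact 3(c) and Lemma 14. The bound holds because that lemma is polynomial in $|\mathfrak A|$.

*The trace language.* Let $\mathcal M$ be the monoid of relations on $T$ generated by $\leadsto$ and the identity relations on the sets $\gamma\in\Gamma$. For $w\in\Gamma^+$ and $p\le p'$, consider the relation
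$$\{(\rho(p),\rho(p'))\mid\rho\text{ is a run through }w\}.\tag{3}$$
These relations are exactly the sets $Z_2\cap(\mathrm{ran}\,Z_1\times\mathrm{dom}\,Z_3)$ with $Z_1,Z_2,Z_3\in\mathcal M$. Likewise, $\mathcal S$ consists of the sets $\mathrm{ran}\,Z_1\cap\mathrm{dom}\,Z_3$. So $\Gamma$, $\mathcal M$ and $\mathcal S$ can be computed by simultaneous saturation in exponential time. We then apply the PSpace tests of Kurucz et al. (2023) to the NFA for the complement of $\boldsymbol L$.

*Condition (b2).* Sources define exactly the messages, and sinks define exactly the members of $\mathcal S$. Every link is a chain of links whose entry and exit individuals share an atom. The relations defined by these short links are the compositions of two relations:

- a relation (3) or its converse;
- the projection of some $R^{\mathfrak B}\cap\prod_jS_j$ to two distinct coordinates $i,i'$, where $S_i=S_{i'}=T$ and the other $S_j$ are in $\mathcal S$.

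Closing under composition gives all relations defined by links in exponential time. We search them for a pump and apply Lemma 9. □

## 7. OMQs with Answer Variables

A *specific OMQ* has the form $\boldsymbol q(x,t)=(\mathcal O,\varphi(x,t))$, where $\varphi$ is a CQ with a distinguished object variable $x$. A *certain answer* over $\mathcal A$ is a pair $(a,\ell)$ of an individual and a timestamp such that $\varphi(a,\ell)$ has a match in every model of $\mathcal O$ and $\mathcal A$.

Call $\boldsymbol q(x,t)$ *convex* if, whenever $\mathcal O$ and an ABox entail a non-empty finite disjunction of instances of $\varphi$, they entail one of the disjuncts. Any OMQ whose certain answers can be read off a canonical model is convex. This includes positive queries under datalog rules and other Horn ontologies with canonical models. Call $\boldsymbol q(x,t)$ *trivial* if $\mathcal O$ alone entails $\varphi$ everywhere. The next reduction is the marker argument of Kurucz et al. (2023).

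**Proposition 16.** *Let $\boldsymbol q(x,t)$ be convex and non-trivial, and let $X$ be a fresh concept name, added to the data signature. Then $\boldsymbol q(x,t)$ and the Boolean OMQ $\boldsymbol q_X=(\mathcal O,\{\varphi\cup\{X(x,t)\}\})$ are rewritable into the same logics among our four. Their answering problems are equivalent under AC⁰ Turing reductions.*

*Proof.* The pair $(a,\ell)$ is a certain answer over $\mathcal A$ iff $\boldsymbol q_X$ has answer yes over $\mathcal A\cup\{X(a,\ell)\}$. Conversely, by convexity, $\boldsymbol q_X$ has answer yes iff some pair marked by $X$ is a certain answer or the ABox is inconsistent.

Models are closed under disjoint unions, and $\boldsymbol q(x,t)$ is non-trivial. So the ABox is inconsistent iff a fresh isolated individual is a certain answer at time $0$. All these transformations are first-order. □

Triviality is decidable, by evaluating $\boldsymbol q_X$ over $\{X(a,0)\}$. So the classification and its decidability extend to convex OMQs.

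Without convexity, the answer variable singles out one individual, whose history can serve as a guess of unbounded length. This produces intermediate complexity. The exponential time hypothesis (Impagliazzo & Paturi, 2001) implies that 3-SAT with $n$ variables has no $2^{o(n)}$-time algorithm.

**Theorem 17.** *There is a specific OMQ, with an atomic query and an ontology in $\mathcal{ALC}$ with temporal operators, such that:*

(i) *it can be answered in time $2^{O(\log^2N)}$ over ABoxes of size $N$;*

(ii) *unsatisfiability of 3-CNFs with $n$ variables reduces to answering it in time $2^{O(\sqrt n\log n)}$.*

*Under the exponential time hypothesis, it is therefore neither in P nor coNP-hard.*

*Proof.* The query is $A(x,t)$, and $\Xi=\{E,\mathit{End},V_0,V_1,\mathit{Free}\}$. An individual that falsifies $A$ must choose a mode $M_0$ or $M_1$. From then on it must choose, at each moment, a bit $B_0$ or $B_1$, and whether the moment is a delimiter ($D_1$) or not ($D_0$). It passes these choices to its $E$-successors:
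$$\begin{gathered}
V_0\sqcap V_1\sqsubseteq\bot,\qquad\mathit{End}\sqsubseteq\neg\Diamond_F\mathit{End},\\
\neg A\sqsubseteq G\sqcap(M_0\sqcup M_1),\qquad G\sqsubseteq\bigcirc_FG\sqcap(B_0\sqcup B_1)\sqcap(D_0\sqcup D_1),\\
M_0\sqsubseteq D_1\sqcap\Box_F(\neg\mathit{End}\sqcup D_1),\\
G\sqcap P\sqsubseteq\forall E.P'\quad\text{for }P\in\{M_0,M_1,B_0,B_1,D_0,D_1,\mathit{End}\}.
\end{gathered}$$
Put $\mathit{Hit}=(V_0\sqcap B_0')\sqcup(V_1\sqcap B_1')$ and $\mathit{All}(C)=C\sqcap(C\,\mathsf U\,(C\sqcap\mathit{End}'))$. The remaining axioms are
$$M_0'\sqcap\mathit{All}(D_0'\sqcup\mathit{Hit})\sqsubseteq\bot,\tag{4}$$
$$D_1'\sqcap(\mathit{Hit}\,\mathsf U\,D_1')\sqsubseteq\bot,\tag{5}$$
$$M_1'\sqcap\mathit{All}(\mathit{Free}\sqcup\mathit{Hit})\sqsubseteq\bot.\tag{6}$$
So mode $0$ is refuted by a successor that predicts the bits at all delimiters, or all bits between two delimiters.

(i) Consider a pair $(a,\ell)$. If the ABox violates one of the first two axioms, this pair is a certain answer. Assume it does not. If there is no atom $\mathit{End}(a,e)$ with $e>\ell$, then mode $1$ without delimiters gives a countermodel. Otherwise $e$ is unique, and we put $n=e-\ell$.

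The left-hand sides of (4)–(6) are positive. So we need only consider countermodels in which $A$ fails just at $(a,\ell)$, one option is taken at each choice, and all other predicates are minimal. After time $e$ we may choose $B_0$ and $D_0$. This leaves $2^{O(n)}$ candidates, each checkable in polynomial time.

Let $r=\lfloor\sqrt n\rfloor$. Choose mode $0$ and $r+1$ delimiters from $\ell$ to $e$, with consecutive ones at distance at least $r$. Choose the bits uniformly at random. An individual has at most one of $V_0,V_1$ at each moment. It therefore violates (4) with probability at most $2^{-r}$, and (5) with probability at most $r2^{-(r-1)}$. So a countermodel exists whenever $N(2r+1)2^{-r}<1$. Otherwise $n=O(\log^2N)$, and we try all candidates.

(ii) Take a 3-CNF without tautological clauses, with variables indexed by $[0,n]$ and $n$ large. Put $r=\lceil\sqrt n\rceil$. The ABox contains $\mathit{End}(a,n)$ and the following individuals, each an $E$-successor of $a$ throughout $[0,n]$:

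- one for every partial assignment to at most $r+1$ positions, which is recorded by $V_0$ and $V_1$;
- one for every clause, with its falsifying values recorded by $V_0$ and $V_1$, and with $\mathit{Free}$ at all other positions.

Its size is $2^{O(\sqrt n\log n)}$. Consider a model in which $A$ fails at $(a,0)$, and suppose $M_0$ holds there. Then $0$ and $n$ are delimiters. If $[0,n]$ has at most $r+1$ delimiters, an individual of the first kind violates (4). Otherwise two consecutive delimiters are at distance less than $r$, and such an individual violates (5). Hence $M_1$ holds, and by (6) the chosen bits satisfy the CNF.

Conversely, a satisfying assignment, with mode $1$ and no delimiters, gives a countermodel. Thus $(a,0)$ is a certain answer iff the CNF is unsatisfiable.

Finally, membership in P would give a subexponential algorithm for 3-SAT by (ii), and coNP-hardness would give one by (i). □

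## 8. Conclusions

The data complexity class of a Boolean two-dimensional OMQ is determined by three decidable features of its template: boundedness, the Taylor condition, and the syntactic morphism of the trace language. Several questions remain.

**1.** Is FO-rewritability decidable for non-convex specific OMQs? Theorem 17 shows that their complexity classification must differ from Table 1.

**2.** With CQs and rules, deciding rewritability lies between 2ExpSpace and 3ExpSpace. The exact complexity is open, as is that of the Horn fragments, to which Theorem 13 does not apply.

**3.** The fifth row of Table 1 could be refined by characterising rewritability into datalog and linear datalog.

**4.** Our templates rely on discrete time and constant offsets. The classification problem for metric temporal logic over dense time is still open.

## Appendix A. Proof of Lemma 5

We adapt the translation of monotone monadic SNP into CSP (Feder & Vardi, 1998; Feier et al., 2019).

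First replace each rule by a CQ in $\Phi$, consisting of its body and the negations of its head atoms. Then close $\Phi$ under identification of object variables. Neither step changes the answers. We may assume that every CQ has at most $m$ atoms and offsets in $[0,m]$, and we put $g=m$. A *countermodel* is a model of $\mathcal O$ with no match of a CQ in $\Phi$.

***The maps.*** A *block* is a non-empty set $F$ of non-unary $\Xi$-atoms of a CQ in $\Phi$, shifted so that its least offset is $0$. The signature $\Xi'$ extends $\Xi$ by a predicate $R_F$ for each block, whose arguments are the object variables of $F$.

An atom $R_F(\bar a,\ell)$ *yields* the atoms of $F$ with $\bar a$ and $\ell$ substituted. An atom with an old non-unary predicate yields itself. The ABox $\mathcal A^\sharp$ extends $\mathcal A$ by all $R_F$-atoms that yield only atoms of $\mathcal A$. The ABox $\mathcal J^\flat$ results from replacing each $R_F$-atom of $\mathcal J$ by the atoms it yields. Thus $(\mathcal A^\sharp)^\flat$ has the same atoms as $\mathcal A$.

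***The ontology.*** For each subset $P$ of a CQ in $\Phi$ and each variable $x$ of that CQ, take a fresh concept name $A_{P,x}$. It is intended to hold of $d$ at $t$ iff $P$ has a match at $t$ that sends $x$ to $d$. Let $\mathcal O'$ extend $\mathcal O$ by the following axioms.

**(r1)** For each block $F$ with variables $\bar x$, each $R(y_1,\dots,y_k,t+j)\in F$, and each subconcept $C=\exists_iR(C_1,\dots,C_k)$ of $\boldsymbol q$:
$$R_F(\bar x,t)\wedge\textstyle\bigwedge_lC_l(y_l,t+j)\to C(y_i,t+j).$$

**(r2)** Suppose $P=P_0\cup\dots\cup P_r$, where $r\ge0$, the set $P_0$ consists of concept atoms on $x$, and no two $P_l$ share an object variable other than $x$. Then we add
$$\textstyle\bigwedge P_0\wedge\bigwedge_{l\ge1}A_{P_l,x}(x,t)\to A_{P,x}(x,t).$$

**(r3)** Suppose an atom $Q(\bar z,t+j)$ with distinct variables $\bar z$ yields all atoms of a non-empty set $P_0$. Let $x$ be an object variable of $P_0$, and let $y$ range over its other object variables. Suppose $P=P_0\cup\bigcup_yP_y$, where the $P_y$ have pairwise disjoint sets of object variables and $P_y$ shares at most $y$ with $P_0$. Then we add
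$$Q(\bar z,t+j)\wedge\textstyle\bigwedge_yA_{P_y,y}(y,t)\to A_{P,x}(x,t).$$

**(r4)** $A_{P,x}\sqsubseteq\bot$, for $P\in\Phi$.

Each axiom either has one object variable or is guarded by an atom with distinct variables. So it can be written as a concept inclusion, using $\bigcirc^j$ and $\exists_iQ$ for the guard $Q$. In (r3) we have $|j|\le m$. Hence $\mathcal O'$ is rule-free and has exponential size. Let $\mathfrak B_{\boldsymbol q}$ be its template from Lemma 4.

***Correctness.*** A countermodel of $\mathcal J^\flat$ becomes a model of $\mathcal O'$ and $\mathcal J$ when $R_F$ is interpreted by the matches of $F$ and $A_{P,x}$ as intended. This gives one direction of both (i) and (ii).

For the other direction, suppose $\mathcal J$ is consistent with $\mathcal O'$, and either $\mathcal J$ has girth $>m$ or $\mathcal J=\mathcal A^\sharp$. Take a model $\mathcal I$ as in Lemma 4. Let $\mathcal I'$ result from adding all atoms yielded by atoms of $\mathcal I$. By (r1) and induction, the subconcepts of $\boldsymbol q$ have the same extensions in $\mathcal I$ and $\mathcal I'$. So $\mathcal I'$ is a model of $\mathcal O$ and $\mathcal J^\flat$.

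Suppose some $P\in\Phi$ has a match $h$ in $\mathcal I'$ at time $s$. As $\Phi$ is closed under identification, we may take $h$ injective. We partition the non-unary atoms of $P$ into groups so that the image of each group is yielded by one atom of $\mathcal I$ with distinct entries.

- If $\mathcal J$ has girth $>m$, choose a yielding atom for each non-unary atom of $P$, and group them accordingly.
- If $\mathcal J=\mathcal A^\sharp$, put all atoms whose images lie in $\mathcal A$ into one group, provided there are any. Up to a shift this group is a block, so its image is yielded by an atom of $\mathcal A^\sharp$. The other images are yielded by unary atoms or by atoms of the attached trees. Group those as in the first case.

The incidence graph of groups and variables is acyclic. In the first case, a cycle would give a cycle of length at most $m$ in $\mathcal I$. In the second, each attached tree meets the ABox in just one individual. Since $P$ is connected, this graph is a tree, and we root it at a variable.

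For a variable $x$, let $P_x$ consist of the concept atoms on $x$ and all atoms below $x$. By induction from the leaves, $A_{P_x,x}$ holds of $h(x)$ at $s$ in $\mathcal I$: apply (r3) to each group directly below $x$, and combine the results by (r2). At the root this contradicts (r4). Hence $\mathcal I'$ is a countermodel of $\mathcal J^\flat$. □
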